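\documentclass[reqno,11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalize,nameinlink,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[A short proof of synchronization below $3/4$]
{A short proof that graphs with connectivity $3/4-\varepsilon$ are globally synchronizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lepsveridze and Zhang proved that, for some absolute $\eta>0$, every local
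minimum of the Kuramoto energy on an $n$-vertex graph of minimum degree at
least $(3/4-\eta)n$ is fully synchronized. We give a short, self-contained
proof of this theorem, with $\eta=10^{-6}$. The main step is to average one
trigonometric inequality over the edges of the graph. The proof uses no
compactness, no approximate clustering, and no computer assistance.
\end{abstract}

\maketitle

\section{Introduction}

Oscillators that are coupled strongly enough tend to fall into step. In the
homogeneous version of Kuramoto's model \cite{kuramoto}, the oscillators are
the vertices of a graph, and their phases descend an energy that penalizes
disagreement across edges. Whether they can get stuck on the way to synchrony
is then a question about the local minima of this energy.

Fix a finite simple graph $G$ with vertex set $V$ of size $n$ and adjacency
matrix $(w_{uv})$, and write $\T:=\RR/2\pi\mathbb Z$. The energy of a
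configuration $\theta\in\T^V$ is
\[
    \cE_G(\theta):=\frac12\sum_{u,v\in V}w_{uv}
    \bigl(1-\cos(\theta_u-\theta_v)\bigr).
\]
A configuration is \emph{fully synchronized} if its phases all coincide, and
$G$ is \emph{globally synchronizing} if every local minimum of $\cE_G$, strict
or not, is fully synchronized. We measure density by the \emph{connectivity}
\[
    \mu(G):=\frac{1+\min_{v\in V}\deg v}{n},
\]
and let $\mu_{\mathrm c}$ be the infimum of those $\mu$ for which
$\mu(G)\ge\mu$ forces $G$ to be globally synchronizing.

Successive upper bounds on $\mu_{\mathrm c}$ by Taylor \cite{taylor}, by Ling,
Xu, and Bandeira \cite{lxb}, and by Lu and Steinerberger \cite{ls} led to the
bound $\mu_{\mathrm c}\le3/4$ of Kassabov, Strogatz, and Townsend \cite{kst}.
At $3/4$ the Hessian no longer decides the question. Place four equal clusters
a quarter turn apart, and join every pair of vertices that is not antipodal.
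This graph has connectivity $3/4$, and the configuration is a critical point
with positive semidefinite Hessian. The value $3/4$ was conjectured to be sharp
\cite[Conjecture~5]{bkmr}, but Lepsveridze and Zhang \cite{lz} showed that
$\mu_{\mathrm c}<3/4$. O'Keeffe then obtained $\mu_{\mathrm c}\le0.717$ by a
computer-assisted proof \cite{ok-upper}, and he has also shown that
$\mu_{\mathrm c}\ge0.6929$ \cite{ok-lower}.

Both proofs that $\mu_{\mathrm c}<3/4$ first confine a hypothetical local
minimum to the vicinity of a four-cluster configuration. They then carry out a
perturbative analysis in which vertices far from the clusters need their own
treatment. We show that both stages can be avoided, and prove the main theorem
of \cite{lz} in the following explicit form.

\begin{theorem}\label{thm:main}
Let $\eta=10^{-6}$. If $G$ is a finite simple graph on $n$ vertices with
\[
    \min_{v\in V}\deg v\ge\Bigl(\frac34-\eta\Bigr)n,
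\]
then $G$ is globally synchronizing.
\end{theorem}

This constant is much weaker than the one in \cite{ok-upper}. What is new here
is the proof, which relies on no earlier result.

\subsection{Proof Outline}

Following \cite{ok-upper}, call a configuration \emph{square} if all its phase
differences are multiples of $\pi/2$. Fully synchronized configurations are
square. Write $\rho_k:=\frac1n\sum_v e^{ik\theta_v}$ for the order parameters.
The argument has three steps.

\begin{enumerate}
\item In \cref{sec:order}, we show that $\rho_1$ and $\rho_2$ are small at any
nonsynchronized second-order critical point when $\mu(G)$ is close to $3/4$.

\item In \cref{sec:four}, we show that any second-order critical point that is
not square satisfies
\[
    256\,\mu(G)\le191+185\abs{\rho_1}+4\abs{\rho_2}.
\]
Since $191/256<3/4$, the first step then implies that all second-order critical
points are exactly square.

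\item In \cref{sec:proof}, we rotate one cluster of a nonsynchronized square
local minimum. The energy does not go up, so we obtain a local minimum that is
not square, contradicting the second step.
\end{enumerate}

\subsection{Related Work}

We use the Hessian only through the test function $e^{i\theta}$, which already
appears in \cite{lxb,kst}. Our first step is a quantitative form of
\cite[Lemma~3]{lz}. Its proof is in the spirit of the Laplacian condition
number arguments of Rakoto Endor and Waldspurger \cite{rew} and McRae
\cite{mcrae}, rather than the vertex-by-vertex estimates of \cite{kst,lz}.

The plan of reducing to square configurations is due to Lepsveridze and Zhang.
So is the idea of multiplying the equilibrium equation at a vertex by the
offset of that vertex from its cluster center \cite[Lemma~5]{lz}. Our
multiplier $\sin4\theta$ is a substitute for this offset that is defined on the
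whole circle, which is why no vertex has to be treated as exceptional.

O'Keeffe \cite{ok-upper} also rotates so that $\rho_4\ge0$ and measures the
distance from a square by the mean of $\sin^22\theta$, and Fourier-weighted
equilibrium equations are among the constraints of his semidefinite
relaxations. His proof uses $310$ certificates far from the square
configurations and $6486$ boxes near them. In our narrower range of
connectivities, \cref{lem:pointwise} covers both regimes. Finally, \cite{lz}
and \cite{ok-upper} exclude the square configurations by a third-order
variation. We use instead a motion along which the energy does not increase;
flat motions of this kind are described in \cite{ok-dynamics}.

\section{Order parameter estimates}\label{sec:order}

We set $w_{uu}=1$ for all $u$, which does not affect $\cE_G$. Every row of
$(w_{uv})$ then has average at least $\mu:=\mu(G)$. Throughout, $\EE$ denotes
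the average over independent uniform vertices $u,v\in V$, and we abbreviate
\[
    w:=w_{uv},\qquad z_u:=e^{i\theta_u},\qquad
    \Delta:=\theta_u-\theta_v,\qquad x:=\cos\Delta.
\]
In this notation $\rho_k=\EE z_u^k$ and $\abs{z_u-z_v}^2=2(1-x)$.

A \emph{second-order critical point} is a configuration with
$\nabla\cE_G=0$ and $\nabla^2\cE_G\succeq0$; every local minimum is one. We
need three facts about such a point. First, the vanishing of the gradient says
that $\sum_vw_{uv}\sin(\theta_u-\theta_v)=0$ for each $u$. Since $w\sin\Delta$
is antisymmetric in $u$ and $v$, it follows that
\begin{equation}\label{eq:first}
    \EE\bigl[w\,(\phi_u-\phi_v)\sin\Delta\bigr]=0
    \qquad\text{for all }\phi\colon V\to\CC.
\end{equation}
Second, the Hessian condition says that $\EE[w\,x\,(F_u-F_v)^2]\ge0$ for all
real $F$. Adding the cases $F=\cos\theta$ and $F=\sin\theta$ gives
\begin{equation}\label{eq:second}
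    \EE\bigl[w\,x\,\abs{z_u-z_v}^2\bigr]=2\,\EE\bigl[w\,x(1-x)\bigr]\ge0.
\end{equation}
Third, the parallelogram law and the degree bound give, for all
$f\colon V\to\CC$,
\begin{equation}\label{eq:degree}
    \EE\bigl[w\,\bigl(\abs{f_u-f_v}^2+\abs{f_u+f_v}^2\bigr)\bigr]
    =4\,\EE\bigl[w\abs{f_u}^2\bigr]\ge4\mu\,\EE\abs{f_u}^2.
\end{equation}

\begin{lemma}\label{lem:order}
Let $0\le\eta\le1/100$ and $\mu(G)\ge3/4-\eta$. If $\theta$ is a second-order
critical point that is not fully synchronized, then
$\abs{\rho_1},\abs{\rho_2}\le3\sqrt\eta$.
\end{lemma}

\begin{proof}
Put $f:=z-\rho_1$ and $g:=zf$. Their means are $0$ and $\rho_2-\rho_1^2$, and
both have mean square $s:=1-\abs{\rho_1}^2$. Since $\theta$ is not fully
synchronized, $0<s\le1$. Using \eqref{eq:degree} and $w\le1$, we get
\begin{align}
    \EE\bigl[w\abs{z_u-z_v}^2\bigr]
    &\ge4\mu s-\EE\abs{f_u+f_v}^2=(4\mu-2)s\ge(1-4\eta)s,
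    \label{eq:z-lower}\\
    \EE\bigl[w\abs{g_u-g_v}^2\bigr]
    &\le\EE\abs{g_u-g_v}^2=2s-2\abs{\rho_2-\rho_1^2}^2.
    \label{eq:g-upper}
\end{align}
To compare the left-hand sides, factor $g_u-g_v=(z_u-z_v)(z_u+z_v-\rho_1)$, so
that
\[
    \abs{g_u-g_v}^2=\abs{z_u-z_v}^2
    \Bigl(2+\abs{\rho_1}^2+2x
    -2\operatorname{Re}\bigl(\overline{\rho_1}\,(z_u+z_v)\bigr)\Bigr).
\]
Multiply by $w$ and average. The term $2x$ contributes a nonnegative amount by
\eqref{eq:second}. The last term contributes zero by \eqref{eq:first} with
$\phi=z$, because $\abs{z_u-z_v}^2(z_u+z_v)=-2i(z_u-z_v)\sin\Delta$. Hence
\[
    \EE\bigl[w\abs{g_u-g_v}^2\bigr]
    \ge\bigl(2+\abs{\rho_1}^2\bigr)\,\EE\bigl[w\abs{z_u-z_v}^2\bigr].
\]
Inserting \eqref{eq:z-lower} and \eqref{eq:g-upper} and dividing by
$s\in(0,1]$, we find
\[
    (1-4\eta)\abs{\rho_1}^2+2\abs{\rho_2-\rho_1^2}^2\le8\eta.
\]
Thus $\abs{\rho_1}^2\le9\eta$ and
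$\abs{\rho_2}\le2\sqrt\eta+9\eta\le3\sqrt\eta$.
\end{proof}

\section{Exact four-cluster structure}\label{sec:four}

The next lemma is an inequality about two angles. The three terms on its left
are the ones controlled by \eqref{eq:second}, \eqref{eq:first}, and
\eqref{eq:degree}, in that order. Its right side is nonnegative, which will let
us forget the graph. It also vanishes on antipodal pairs, which are the
non-edges in the four-cluster example.

\begin{lemma}\label{lem:pointwise}
For $\alpha,\beta\in\T$, set $x:=\cos(\alpha-\beta)$ and
\[
    M:=(\sin2\alpha-\sin2\beta)^2,\qquad
    P:=(\sin2\alpha+\sin2\beta)^2,\qquad
    \ell:=\frac{8x-1}{64}.
\]
Then
\begin{equation}\label{eq:pointwise}
    4x(1-x)+(\sin4\alpha-\sin4\beta)\sin(\alpha-\beta)+2(M+P)
    \le(1+x)\bigl((2-\ell)M+P\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $c:=\cos^2(\alpha+\beta)$. The sum-to-product formulas give
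\begin{gather*}
    M=4(1-x^2)c,\qquad P=4x^2(1-c),\\
    (\sin4\alpha-\sin4\beta)\sin(\alpha-\beta)=4x(1-x^2)(2c-1).
\end{gather*}
Both sides of \eqref{eq:pointwise} are therefore affine in $c\in[0,1]$. At
$c=0$, both equal $4x^2(1+x)$. At $c=1$, the left side is $4(1-x)(2+4x+x^2)$
and the right side is $4(1-x)(1+x)^2(2-\ell)$, so the right side minus the left
side is
\[
    4(1-x)\bigl(x^2-(1+x)^2\ell\bigr).
\]
This is nonnegative, since $(1+x)^2\le4$ and
$\ell=x^2/4-(4x-1)^2/64\le x^2/4$.
\end{proof}

We now average \eqref{eq:pointwise} over the edges. With $0$ in place of
$\ell$, the same computation would give $\mu\le3/4+3\abs{\rho_1}/4$, so it is
the term $\ell$ that takes us below $3/4$.

\begin{proposition}\label{prop:main}
For any graph $G$, a second-order critical point that is not square satisfies
\[
    256\,\mu(G)\le191+185\abs{\rho_1}+4\abs{\rho_2}.
\]
\end{proposition}

\begin{proof}
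A common rotation of the phases changes neither the hypotheses nor the numbers
$\abs{\rho_k}$, so we may assume that $\rho_4$ is real and nonnegative. Put
$y_u:=\sin2\theta_u$ and $\sigma^2:=\EE y_u^2$. Since $\theta$ is not square,
$\sigma^2>0$. The choice of rotation gives
\begin{equation}\label{eq:rotation}
    \sigma^2=\frac{1-\rho_4}{2}\le\frac12,
    \qquad
    \EE\bigl[y_uz_u^2\bigr]=\frac12\,\EE\sin4\theta_u+i\sigma^2=i\sigma^2.
\end{equation}

Take $(\alpha,\beta)=(\theta_u,\theta_v)$ in \eqref{eq:pointwise}, call the
right side $K$, multiply by $w$, and average. On the left, the first term
contributes a nonnegative amount by \eqref{eq:second}, the second contributes
zero by \eqref{eq:first}, and the third contributes at least $8\mu\sigma^2$ by
\eqref{eq:degree} with $f=y$. Since $K\ge0$ and $w\le1$, we conclude that
\begin{equation}\label{eq:graph-free}
    8\mu\sigma^2\le\EE[wK]\le\EE K.
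\end{equation}

It remains to estimate $\EE K$, which does not involve the graph. Expanding $M$
and $P$ and using $2x^2=1+\cos2\Delta$, we have
\begin{align*}
    64K&=(1+x)(193-8x)\,(y_u^2+y_v^2)-2(1+x)(65-8x)\,y_uy_v\\
    &=(189+185\cos\Delta-4\cos2\Delta)\,(y_u^2+y_v^2)
      -2(61+57\cos\Delta-4\cos2\Delta)\,y_uy_v.
\end{align*}
For $k=0,1,2$, the identity
$\cos k\Delta=\operatorname{Re}(z_u^k\,\overline{z_v}^{\,k})$ and the
independence of $u$ and $v$ give
\[
    \bigl|\EE[y_u^2\cos k\Delta]\bigr|\le\abs{\rho_k}\,\sigma^2,
    \qquad
    \EE[y_uy_v\cos k\Delta]=\bigl|\EE[y_uz_u^k]\bigr|^2\ge0.
\]
When $k=2$, the last quantity equals $\sigma^4\le\sigma^2/2$ by
\eqref{eq:rotation}. Therefore \eqref{eq:graph-free} yields
\[
    256\,\mu\sigma^2\le32\,\EE K
    \le\bigl(189+185\abs{\rho_1}+4\abs{\rho_2}\bigr)\sigma^2+2\sigma^2,
\]
and we divide by $\sigma^2$.
\end{proof}

\begin{theorem}\label{thm:square}
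If $\mu(G)\ge3/4-10^{-6}$, then every second-order critical point of $\cE_G$ is
square.
\end{theorem}

\begin{proof}
A second-order critical point that is not square is not fully synchronized, so
it has $\abs{\rho_1},\abs{\rho_2}\le0.003$ by \cref{lem:order}. Then
\cref{prop:main} gives $256\,\mu(G)\le191+189\cdot0.003<191.6$, whereas the
hypothesis gives $256\,\mu(G)>191.9$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

To finish, we apply \cref{thm:square} twice: to a local minimum, and to a small
perturbation of it.

\begin{proof}[Proof of \cref{thm:main}]
The degree hypothesis implies $\mu(G)\ge3/4-10^{-6}$. Suppose that $\theta$
minimizes $\cE_G$ on an open set $U\subseteq\T^V$ and is not fully
synchronized. By \cref{thm:square}, $\theta$ is square. Let $S$ be the set of
all vertices having one particular phase of $\theta$, so that
$\varnothing\ne S\ne V$, and let $\theta^t$ be obtained by adding $t$ to the
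phases in $S$. Then
\[
    \cE_G(\theta^t)-\cE_G(\theta)
    =(1-\cos t)\sum_{u\in S,\,v\notin S}w_{uv}\cos(\theta_u-\theta_v)
    +\sin t\sum_{u\in S,\,v\notin S}w_{uv}\sin(\theta_u-\theta_v).
\]
Each cosine in the first sum is $0$ or $-1$. The second sum vanishes by
\eqref{eq:first}, with $\phi$ the indicator of $S$. Hence
$\cE_G(\theta^t)\le\cE_G(\theta)$ for all $t$.

Choose $t\in(0,\pi/2)$ so small that $\theta^t\in U$. Then $\theta^t$ also
minimizes $\cE_G$ on $U$, so it is a local minimum. But its phase differences
between $S$ and $V\setminus S$ are not multiples of $\pi/2$, which contradicts
\cref{thm:square}.
\end{proof}

\begin{remark}[The dynamical definition]
Global synchronization is sometimes taken to mean that the gradient flow
synchronizes from almost every starting point. As in \cite{lz}, we prove only
the statement about local minima. O'Keeffe \cite{ok-dynamics} obtains the
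dynamical statement for $\mu(G)\ge0.717$, taking as input the computer-assisted
fact that second-order critical points are square. \cref{thm:square} proves
that fact by hand for $\mu(G)\ge3/4-10^{-6}$.
\end{remark}

\end{document}
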